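# Completing shellings of $k$-decomposable complexes, and Simon's conjecture in codimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coleman, Dochtermann, Geist and Oh proved that a vertex decomposable complex extends to a full skeleton of the simplex, one facet at a time, through vertex decomposable complexes. We generalize this to all $k$. A $k$-decomposable $d$-complex on $n=d+1+c$ vertices, $c\ge2$, extends through $k$-decomposable complexes using at most $\min\{k(c-2),\,c(c-1)\ln n\}$ new vertices. The previous bound for $k\geq1$ was $d-2$. We also show that Simon's conjecture fails for $n=d+4$, where no bounded number of new vertices suffices. As a consequence, for large $n$ the $d$-skeleton of the simplex on $n$ vertices is extendably shellable if and only if $d\le2$ or $d\ge n-3$.

## 1. Introduction

Let $\Delta$ be a pure $d$-dimensional simplicial complex on a ground set $V$ of size $n$. Its *codimension* is $c=n-d-1$.

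A shellable $\Delta$ can be *completed on* $W\supseteq V$, or *with $|W\setminus V|$ new vertices*, if a shelling of $\Delta$ extends to a shelling of the $d$-skeleton of the simplex on $W$. The completion is *through $k$-decomposable complexes* if all the complexes from $\Delta$ onwards are $k$-decomposable.

Let $e(\Delta)$ be the least number of new vertices in a completion. Thus $\Delta$ is *shelling completable* when $e(\Delta)=0$. The $d$-skeleton $S_{d,n}$ of the simplex on $n$ vertices is *extendably shellable* when $e(\Delta)=0$ for every shellable $d$-complex on that ground set. Simon [Si] conjectured that this always holds.

### Previous results

* Simon's conjecture holds for $d\le 2$ [BE] and for $c\le2$ [BYZ, Do, CDGS].
* Coleman, Dochtermann, Geist and Oh [CDGO, Theorem 2.9 and Corollary 2.11] proved that a vertex decomposable complex can be completed, with no new vertices, through vertex decomposable complexes. They asked about $k$-decomposable complexes.
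* Bolognini and Sentinelli [BS] disproved Simon's conjecture for every $d\ge3$, with examples of codimension $12$.
* For $d\ge2$ and $k\ge1$, a $k$-decomposable complex can be completed through $k$-decomposable complexes with $d-2$ new vertices. This is due to Ghosal et al. [G+] for $k=1$ and to Oh [Oh] in general.
* For each $d\ge3$, Oh [Oh] found a $1$-decomposable $d$-complex, of codimension $7d-9$, with $e=d-2$.

### New results

Let $t(\Delta)$ be the least $t\ge0$ such that the skeleton $\Delta^{(d-t)}$ is vertex decomposable.

**Theorem 1.** *Let $\Delta$ be a $k$-decomposable complex of dimension $d\ge1$ and codimension $c\ge2$ on $n$ elements.*

(a) *We have*
$$t(\Delta)\le\min\{\,d-1,\ \ k(c-2),\ \ c(c-1)\ln n\,\}.$$

(b) *If $t(\Delta)\le t\le d$, then $\Delta$ can be completed with $t$ new vertices through $k$-decomposable complexes.*

(c) *If moreover $t\ge1$, then $\Delta$ can be completed with $t-1$ new vertices through $\max\{k,d-t\}$-decomposable complexes.*

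*In particular, $e(\Delta)\le\max\{0,\,t(\Delta)-1\}$.*

The case $k=0$ is the completion theorem of [CDGO], which we use as the base case for (b). The case $t=d-1$ of (c) is the theorem of [G+, Oh]. The new bound $k(c-2)$ does not depend on the dimension. For arbitrary shellable complexes of fixed codimension, the bound $d-2$ is replaced by $O(\log d)$. The last inequality is sharp for every $d$ and every value of $t(\Delta)$ (Remark 4.5).

**Corollary 2.** *The following complexes are shelling completable:*

1. *shellable $d$-complexes whose $(d-1)$-skeleton is vertex decomposable;*
2. *$1$-decomposable $d$-complexes on at most $d+4$ vertices;*
3. *boundary complexes of simplicial polytopes.*

Item 3 comes from an exact formula for $e(\Delta)$ in terms of the Alexander dual (Proposition 4.4).

The next theorem shows that the logarithm in Theorem 1(a) has the right order for each fixed $c\ge3$. It also shows that $e$ is unbounded in each such codimension.

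**Theorem 3.** *Let $c\ge3$ and $n\ge\max\{6,c+2\}$. There are shellable complexes $\Delta,\Delta'$ of codimension $c$ on $n$ elements with*
$$t(\Delta)\ge\lfloor\log_3 n\rfloor+2-c,\qquad e(\Delta')\ge\lfloor\log_3\log_6 n\rfloor+2-c .$$

Together with [BS], the construction settles all but finitely many cases of Simon's conjecture.

**Theorem 4.** *For $n\ge 55809$, the skeleton $S_{d,n}$ is extendably shellable if and only if $d\le2$ or $d\ge n-3$.*

The construction also gives $2$-Leray complexes that are not $q$-collapsible, for every $q$ (Corollary 5.4). The largest previous gap that we know of is that of Matoušek and Tancer [MT], who found $2q$-Leray complexes that are not $(3q-1)$-collapsible.

## 2. Preliminaries

A *complex on $V$* is a family of subsets of $V$ closed under taking subsets. Elements of $V$ need not be vertices, and the void complex $\varnothing$ is allowed. A *simplex* is a complex $2^F$, where $F$ may be empty. We write $A+v=A\cup\{v\}$ and $A-v=A\setminus\{v\}$. The complex induced on $W$ is $\Delta[W]$, the join is denoted by $*$, and
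$$\operatorname{del}_\Delta\sigma=\{A\in\Delta:\sigma\not\subseteq A\},\qquad \operatorname{lk}_\Delta\sigma=\{A: A\cap\sigma=\varnothing,\ A\cup\sigma\in\Delta\}.$$

A nonvoid pure $d$-complex is *$k$-decomposable* if it is a simplex or has a *shedding face*. This is a face $\sigma$ with $1\le|\sigma|\le k+1$ whose link is $k$-decomposable and whose deletion is $k$-decomposable of dimension $d$. *Vertex decomposable* means $0$-decomposable.

We use the following facts from [PB]. All $k$-decomposable complexes are shellable, and shellable $d$-complexes are $d$-decomposable. Cones over $k$-decomposable complexes are $k$-decomposable. Skeleta of simplices are vertex decomposable.

We also use [CDGO, Lemmas 4.2, 4.3 and Theorem 4.4]: connected graphs, and shellable $d$-complexes on at most $d+3$ vertices, are vertex decomposable.

### Steps

Suppose $\Delta\subset\Delta'$ are complexes and $\Delta'\setminus\Delta$ is a nonempty interval
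$$[R,F]=\{A:R\subseteq A\subseteq F\}.$$
We call $[R,F]$ a *step of size $|F|$*. Equivalently, $\Delta'=\Delta\cup2^F$ and $R$ is the only minimal nonface of $\Delta$ contained in $F$. A shelling of a $d$-complex is a sequence of steps of size $d+1$ starting from the void complex.

Write $\Delta\nearrow_r\Gamma$ if a sequence of steps of size at least $r$ leads from $\Delta$ to $\Gamma$.

**Lemma 2.1.** *If $r\ge0$ and $\Delta\nearrow_r\Gamma$, then a sequence of steps of size exactly $r$ leads from $\Delta^{(r-1)}$ to $\Gamma^{(r-1)}$.*

*Proof.* Consider one step $[R,F]$. If $|R|>r$, it does not change the skeleton. Otherwise take a shelling, with steps $[R_i,F_i]$, of the $(r-|R|-1)$-skeleton of $2^{F\setminus R}$. Replace $[R,F]$ by the steps $[R\cup R_i,R\cup F_i]$. ∎

### Decomposable skeleta

For $k\ge0$ and $r\in\mathbb Z$, let $\mathcal D_k(r)$ be the smallest classes of complexes with the following properties.

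* **(D1)** The void complex and all simplices $2^F$ with $|F|\ge r$ lie in $\mathcal D_k(r)$.
* **(D2)** If $\sigma\in\Delta$, $1\le|\sigma|\le k+1$, $\operatorname{del}_\Delta\sigma\in\mathcal D_k(r)$ and $\operatorname{lk}_\Delta\sigma\in\mathcal D_k(r-|\sigma|)$, then $\Delta\in\mathcal D_k(r)$.

No purity is required. For $k=0$ this is a familiar recursion for skeleta; see [Zi, Jo]. Rule (D2) also holds when $\sigma\notin\Delta$, since then $\operatorname{del}_\Delta\sigma=\Delta$. By induction, $\mathcal D_k(r)\subseteq\mathcal D_k(r-1)$, and a cone over a member of $\mathcal D_k(r)$ lies in $\mathcal D_k(r+1)$.

**Lemma 2.2.** *Let $\Delta$ be nonvoid and $r\ge0$. Then $\Delta\in\mathcal D_k(r)$ if and only if $\Delta^{(r-1)}$ is $k$-decomposable of dimension $r-1$.*

*Proof.* Induct on the number of faces. If $\sigma\in\Delta$ and $1\le|\sigma|\le r$, then the deletion and link of $\sigma$ in $\Delta^{(r-1)}$ are
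$$(\operatorname{del}_\Delta\sigma)^{(r-1)}\quad\text{and}\quad(\operatorname{lk}_\Delta\sigma)^{(r-|\sigma|-1)}.\tag{1}$$

Suppose $\Delta\in\mathcal D_k(r)$. Case (D1) is clear, so let $\sigma$ be as in (D2). If $|\sigma|>r$, then $\Delta^{(r-1)}=(\operatorname{del}_\Delta\sigma)^{(r-1)}$ and induction applies. Otherwise the complexes in (1) are $k$-decomposable of dimensions $r-1$ and $r-|\sigma|-1$. So $\Delta^{(r-1)}$ is pure and $\sigma$ is a shedding face.

For the converse, first let $r=0$. Either $\Delta=\{\varnothing\}$, or induction and (D2) apply to any vertex. Now let $r\ge1$. If $\Delta^{(r-1)}$ is a simplex, then $\Delta$ has only $r$ vertices and equals that simplex. Otherwise apply (1), induction and (D2) to a shedding face of $\Delta^{(r-1)}$. ∎

In particular, every complex lies in $\mathcal D_0(0)$, and skeleta of $k$-decomposable complexes are $k$-decomposable. Also, for a pure $d$-complex with $d\geq 0$ and an integer $s\ge0$,
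$$t(\Delta)\le s\iff\Delta\in\mathcal D_0(d+1-s).\tag{2}$$

## 3. Proof of Theorem 1(a)

The bound $t(\Delta)\le d-1$ holds because $\Delta^{(1)}$ is a connected graph.

### The bound $k(c-2)$

For $\rho\subseteq\sigma\subseteq V$, define a complex on $V\setminus\sigma$ by
$$\Delta_{\rho,\sigma}=\{A\subseteq V\setminus\sigma: A\cup\rho\in\Delta\}.$$
Thus $\Delta_{\sigma,\sigma}=\operatorname{lk}_\Delta\sigma$. The key point is the gain of one in the second part of the next lemma.

**Lemma 3.1.** *Let $\Delta\in\mathcal D_k(r)$ and $\rho\subseteq\sigma$. Then $\Delta_{\rho,\sigma}\in\mathcal D_k(r-|\sigma|)$. If $\sigma\notin\Delta$, then $\Delta_{\rho,\sigma}\in\mathcal D_k(r-|\sigma|+1)$.*

*Proof.* Put $\varepsilon=0$ for the first claim and $\varepsilon=1$ for the second. Let $\Lambda=\Delta_{\rho,\sigma}$ and $r'=r-|\sigma|+\varepsilon$. We induct on the number of faces of $\Delta$.

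The void case is clear. If $\Delta=2^F$ with $|F|\ge r$, then $\Lambda$ is void or equals $2^{F\setminus\sigma}$, and $|F\setminus\sigma|\ge r'$.

Otherwise let $\tau$ be a face as in (D2). If $\sigma\notin\Delta$, then $\sigma\notin\operatorname{del}_\Delta\tau$ and $\sigma\setminus\tau\notin\operatorname{lk}_\Delta\tau$. So the induction hypothesis applies below with the same $\varepsilon$.

If $\tau\cap\sigma\not\subseteq\rho$, then $\Lambda=(\operatorname{del}_\Delta\tau)_{\rho,\sigma}\in\mathcal D_k(r')$.

Suppose $\tau\cap\sigma\subseteq\rho$, and put $\tau'=\tau\setminus\sigma$. Then
$$\operatorname{lk}_\Lambda\tau'=(\operatorname{lk}_\Delta\tau)_{\rho\setminus\tau,\,\sigma\setminus\tau}\in\mathcal D_k(r-|\tau|-|\sigma\setminus\tau|+\varepsilon)=\mathcal D_k(r'-|\tau'|).$$
If $\tau'=\varnothing$, this is the claim. Otherwise $\operatorname{del}_\Lambda\tau'=(\operatorname{del}_\Delta\tau)_{\rho,\sigma}\in\mathcal D_k(r')$, and (D2) applies to $\tau'$. ∎

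**Lemma 3.2.** *If $\Delta_{\rho,\sigma}\in\mathcal D_0(r-|\rho|)$ for all $\rho\subseteq\sigma$, then $\Delta\in\mathcal D_0(r)$.*

*Proof.* Induct on $|\sigma|$; the case $\sigma=\varnothing$ is trivial. Fix $v\in\sigma$. For $\rho\subseteq\sigma-v$ we have
$$(\operatorname{del}_\Delta v)_{\rho,\sigma-v}=\Delta_{\rho,\sigma},\qquad(\operatorname{lk}_\Delta v)_{\rho,\sigma-v}=\Delta_{\rho+v,\sigma}.$$
Hence $\operatorname{del}_\Delta v\in\mathcal D_0(r)$ and $\operatorname{lk}_\Delta v\in\mathcal D_0(r-1)$. ∎

**Proposition 3.3.** *Let $\Delta$ be a complex on $n$ elements and let $c\ge2$. If $\Delta\in\mathcal D_k(n-c)$, then $\Delta\in\mathcal D_0(n-c-k(c-2))$.*

*Proof.* We may assume $\Delta$ is nonvoid. First let $c=2$. The claim is trivial for $n\le2$. For $n\ge3$, the skeleton $\Delta^{(n-3)}$ is a shellable $(n-3)$-complex on at most $n$ vertices. It is therefore vertex decomposable, and Lemma 2.2 gives the claim.

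For $c\ge3$, induct on $n$, for all $c$ at once. Put $r=n-c-k(c-2)$. Case (D1) is clear, so let $\sigma$ be as in (D2) and put $s=|\sigma|\le k+1$.

The link $\Delta_{\sigma,\sigma}$ is a complex on $n-s$ elements that lies in $\mathcal D_k((n-s)-c)$. By induction it lies in $\mathcal D_0(r-s)$.

For $\rho\subsetneq\sigma$ we have $\Delta_{\rho,\sigma}=(\operatorname{del}_\Delta\sigma)_{\rho,\sigma}$. Since $\sigma$ is a nonface of $\operatorname{del}_\Delta\sigma$, Lemma 3.1 gives
$$\Delta_{\rho,\sigma}\in\mathcal D_k\big((n-s)-(c-1)\big).$$
By induction $\Delta_{\rho,\sigma}\in\mathcal D_0(r'')$, where
$$r''=(n-s)-(c-1)-k(c-3)=r+(k+1-s)\ge r.$$
Lemma 3.2 now gives $\Delta\in\mathcal D_0(r)$. ∎

By Lemma 2.2 and (2), this proves $t(\Delta)\le k(c-2)$.

### The logarithmic bound

Let $\mu(\Delta)$ be the number of minimal nonfaces of $\Delta$ in its ground set.

**Lemma 3.4.** *Let $c\ge2$ and $h\ge0$ be integers. Let $\Delta$ be a complex on $n$ elements whose facets all have size at least $n-c$. If $\mu(\Delta)<(c/(c-1))^h$, then $\Delta\in\mathcal D_0(n-h)$.*

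*Proof.* Induct on $n$. The claim is clear if $\Delta$ is void or equals $2^V$. Otherwise $\mu=\mu(\Delta)\ge1$, so $h\ge1$.

The complement of a facet has at most $c$ elements and meets every minimal nonface. So some element $v$ lies in at least $\mu/c$ minimal nonfaces. Regard $\operatorname{del}_\Delta v$ and $\operatorname{lk}_\Delta v$ as complexes on $V-v$. Their facets have size at least $(n-1)-c$.

The minimal nonfaces of the deletion are those of $\Delta$ that avoid $v$. There are at most $(1-1/c)\mu<(c/(c-1))^{h-1}$ of them. So the deletion lies in $\mathcal D_0((n-1)-(h-1))=\mathcal D_0(n-h)$.

Each minimal nonface of the link has the form $N-v$ for a minimal nonface $N$ of $\Delta$. So there are at most $\mu$ of them, and the link lies in $\mathcal D_0(n-1-h)$. Now apply (D2). ∎

The following estimate is standard commutative algebra; see [St] for background.

**Lemma 3.5.** *A Cohen–Macaulay $d$-complex of codimension $c\ge1$ on $n$ elements has at most $\binom n{c-1}$ minimal nonfaces.*

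*Proof.* Work over an infinite field, and reduce the Stanley–Reisner ideal modulo a linear system of parameters. The parameters form a regular sequence. So the result is an ideal $J$, in a polynomial ring in $c$ variables, with exactly $\mu(\Delta)$ minimal generators.

The Hilbert function of the quotient by $J$ is the $h$-vector of $\Delta$, which vanishes in degree $d+2$. Hence the minimal generators of an initial ideal of $J$ have degree at most $d+2$. No two of them have the same exponents in the first $c-1$ variables. Their number is therefore at most $\binom{d+2+c-1}{c-1}=\binom n{c-1}$. This also bounds the number of minimal generators of $J$. ∎

Shellable complexes are Cohen–Macaulay, so $\mu=\mu(\Delta)\le n^{c-1}$. Since $\ln(c/(c-1))>1/c$, Lemma 3.4 applies with $h=\lfloor c\ln\mu\rfloor+1$. By (2),
$$t(\Delta)\le\max\{0,h-c\}\le c(c-1)\ln n.$$
This completes the proof of Theorem 1(a). The last bound holds for all Cohen–Macaulay complexes of codimension $c\geq2$.

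## 4. Completions

The first lemma applies the recursion of [CDGO] to complexes that need not be pure. It is Alexander dual to a collapsibility bound of Tancer [Ta]; see also [BC].

**Lemma 4.1.** *If $\Delta\in\mathcal D_0(r)$ is a nonvoid complex on $V$, then $\Delta\nearrow_{r+1}2^V$.*

*Proof.* Induct on $|V|$. If $\Delta=2^F$ with $|F|\ge r$, enlarge the simplex one element at a time.

Otherwise let $v$ be as in (D2). By induction,
$$\operatorname{del}_\Delta v\nearrow_{r+1}2^{V-v}\quad\text{and}\quad\operatorname{lk}_\Delta v\nearrow_r2^{V-v}.$$
The steps of the first sequence lead from $\Delta$ to $\Delta\cup2^{V-v}$. After them, make the step $[R+v,F+v]$ for each step $[R,F]$ of the second sequence. ∎

**Lemma 4.2.** *Let $\Delta$ be $k$-decomposable of dimension $d$.*

(i) *([G+, Lemma 2.8]) $\Delta$ has a shelling whose nonempty initial segments are all $k$-decomposable.*

(ii) *If $\Delta'\supseteq\Delta$ is a complex and $\Delta'\setminus\Delta$ consists of $d$-dimensional faces, then $\Delta'$ is $k$-decomposable.*

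*Proof.* Induct on the number of faces. Both claims are clear if $d\le0$. They are also clear if $d\ge1$ and $\Delta$ is a simplex, since then $\Delta'=\Delta$. Otherwise let $\sigma$ be a shedding face.

For (i), take such shellings of the deletion and the link. Follow the shelling of the deletion by the steps $[R\cup\sigma,F\cup\sigma]$, where $[R,F]$ runs through the shelling of the link. Throughout this second part, $\sigma$ is a shedding face.

For (ii), the deletion and link of $\sigma$ in $\Delta'$ arise from those in $\Delta$ by adding top-dimensional faces only. By induction, $\sigma$ is a shedding face of $\Delta'$. ∎

The idea of coning with the new vertices comes from [G+, Oh]. We use it one vertex at a time.

**Lemma 4.3.** *Let $\Delta$ be $k$-decomposable of dimension $d\ge1$. Suppose $\Gamma=\Delta^{(d-1)}$ can be completed on $W$ through $k$-decomposable complexes. Then, for $y\notin W$, the complex $\Delta$ can be completed on $W+y$ through $k$-decomposable complexes.*

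*Proof.* First take a shelling of $\Gamma$ as in Lemma 4.2(i), and make the step $[R+y,F+y]$ for each of its steps $[R,F]$. In each resulting complex $y$ is a shedding vertex, with deletion $\Delta$. We reach $\Delta\cup(y*\Gamma)$.

Next, make the step $[R,F+y]$ for each step $[R,F]$ of the completion of $\Gamma$. This is valid: the sets in $[R,F]$ have size at most $d$ and are not in $\Gamma$, so they are not in $\Delta$. Each resulting complex has the form $\Delta\cup(y*\Gamma')$, where $\Gamma'\supseteq\Gamma$ is $k$-decomposable. It differs from the cone $y*\Gamma'$ only in $d$-faces, so it is $k$-decomposable by Lemma 4.2(ii).

Now every subset of $W+y$ of size at most $d$ is a face. Add the missing $(d+1)$-sets in any order, and use Lemma 4.2(ii) again. ∎

**Proof of Theorem 1(b) and (c).** Put $j=d-t$. Then $\Delta^{(j)}$ is vertex decomposable, and all skeleta of $\Delta$ are $k$-decomposable.

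(b) By [CDGO], $\Delta^{(j)}$ can be completed on $V$ through vertex decomposable complexes. Apply Lemma 4.3 $t$ times.

(c) Let $\Gamma=\Delta^{(j+1)}$ and $k'=\max\{k,j\}$. By Lemma 2.2, $\Gamma\in\mathcal D_0(j+1)$. By Lemmas 4.1 and 2.1, $\Gamma$ can be completed on $V$ by steps $[R,F]$ of size $j+2$.

Each such step preserves $k'$-decomposability. If $R=F$, this is Lemma 4.2(ii). If $R\ne F$, then $1\le|R|\le j+1$. In the new complex the deletion of $R$ is the previous complex and the link of $R$ is a simplex, so $R$ is a shedding face.

Now apply Lemma 4.3 $t-1$ times, with $k'$ in place of $k$. ∎

### An exact formula

The *Alexander dual* of $\Delta$ is $\Delta^\vee=\{A\subseteq V:V\setminus A\notin\Delta\}$. A face is *free* if it lies in exactly one facet. A complex is *$q$-collapsible* [We] if it can be made void by repeatedly deleting a free face of size at most $q$, together with all faces containing it. These deletions are exactly the reverses of steps $[R,F]$ with $|R|\le q$. Let $C(K)$ be the least $q$ for which $K$ is $q$-collapsible.

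Taking complements gives
$$[R,F]\text{ is a step from }\Delta\text{ to }\Gamma\iff[V\setminus F,V\setminus R]\text{ is a step from }\Gamma^\vee\text{ to }\Delta^\vee.\tag{3}$$

**Proposition 4.4.** *A shellable $d$-complex $\Delta$ on $V$ can be completed with $m$ new vertices if and only if $\Delta\nearrow_{d+1-m}2^V$. Hence*
$$e(\Delta)=\max\{0,\ C(\Delta^\vee)-c\}.$$

*Proof.* The complex $\Delta$ can be completed on $W$ if and only if $\Delta\nearrow_{d+1}2^W$. One direction is Lemma 2.1. For the other, continue a completion by adding the larger sets singly, in order of size.

Restricting a step $[R,F]$ to subsets of $V$ gives either no change or the step $[R,F\cap V]$. So a completion with $m$ new vertices gives $\Delta\nearrow_{d+1-m}2^V$.

Conversely, suppose $\Delta\nearrow_r2^W$ with $r\le d$, and let $y\notin W$. The steps $[R+y,F+y]$, for $[R,F]$ in a shelling of $\Delta$, have size $d+2$ and lead from $\Delta$ to $y*\Delta$. The steps $[R,F+y]$, for $[R,F]$ in the given sequence, then lead to $2^{W+y}$. Thus $\Delta\nearrow_{r+1}2^{W+y}$. Apply this $m$ times.

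Finally, by (3), $\Delta\nearrow_{d+1-m}2^V$ says exactly that $\Delta^\vee$ is $(c+m)$-collapsible. ∎

Restricting steps from $V+y$ to $V$ also shows that
$$e(y*\Delta)\ge e(\Delta).\tag{4}$$

**Remark 4.5 (sharpness).** Let $2\le t\le d-1$. Oh's complex of dimension $t+1$ is $1$-decomposable, has $e=t-1$, and lies in $\mathcal D_0(2)$. Cone it up to dimension $d$. The result $\Delta$ lies in $\mathcal D_0(d+1-t)$, so $t(\Delta)\le t$. By (4), $e(\Delta)\ge t-1$. Theorem 1 forces equality in both.

**Proof of Corollary 2.** Complexes with $d=0$, and shellable complexes with $c\le2$, are vertex decomposable. In the remaining cases of items 1 and 2 we have $t(\Delta)\le1$, by hypothesis or by Theorem 1(a). So $e(\Delta)=0$.

For item 3 we may assume $c\ge2$. Let $(a_v)_{v\in V}$ in $\mathbb R^{c-1}$ be a Gale transform of the simplicial $(d+1)$-polytope. By Gale duality, $A\in\Delta$ if and only if $0\in\operatorname{conv}\{a_v:v\notin A\}$. So $\Delta^\vee$ is the nerve of the convex sets $\{x:\langle a_v,x\rangle>0\}$. By Wegner's theorem [We], nerves of finite families of convex sets in $\mathbb R^{c-1}$ are $(c-1)$-collapsible. Apply Proposition 4.4. ∎

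## 5. Lower bounds

We build the Alexander duals of our examples. Call a complex $K$ on $V$ *$c$-expandable* if a sequence of steps $[R,F]$ with $|R|\le c$ leads from $K$ to $2^V$. As in [MT], we consider the least size $\gamma(K)$ of a free face of a nonvoid complex $K$. Passing from $K$ to $K*2^Z$ preserves both $c$-expandability and $\gamma$.

**Lemma 5.1.** *Let $K\ne2^V$ be a nonvoid $c$-expandable complex on $n\ge c+2$ elements. Then $\Delta=(K^\vee)^{(n-c-1)}$ is shellable of codimension $c$, and $e(\Delta)\ge\gamma(K)-c$.*

*Proof.* By (3), $\varnothing\nearrow_{n-c}K^\vee$. Lemma 2.1 turns this into a shelling of $\Delta$.

Suppose $\Delta$ can be completed with $m$ new vertices, where $c+m<\gamma(K)$. Put $r=n-c-m\ge1$. By Proposition 4.4 and Lemma 2.1, steps of size $r$ lead from $(K^\vee)^{(r-1)}$ to $(2^V)^{(r-1)}$.

Every facet of $K$ has size at least $\gamma(K)$, so $K$ has a face of size $c+m$. Its complement is an $r$-set missing from $K^\vee$. Hence there is at least one step.

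If $[R,F]$ is the first step, then $F$ contains exactly one minimal nonface of $K^\vee$. These minimal nonfaces are the complements of the facets of $K$. So $V\setminus F$ is a free face of $K$ of size $c+m<\gamma(K)$, a contradiction. ∎

### The gluing construction

Let $D$ be a nonvoid complex on $X$, and let $G$ be a finite simple graph. For each node $g$ of $G$, take a copy $D_g$ of $D$ on a set $X_g$, with the sets $X_g$ pairwise disjoint. For each ordered pair $(g,h)$ of adjacent nodes, choose a face $T_{gh}\in D_g$. Put
$$S_g=\bigcup_{h\sim g}T_{hg},\qquad B_g=S_g\cup X_g,\qquad K=\bigcup_g\big(2^{S_g}*D_g\big).$$
The ground set of $K$ is $V=\bigcup_gX_g$. Thus each copy of $D$ is joined with a simplex made of one face from each neighbouring copy.

For $h\ne g$, the set $B_h\cap X_g$ equals $T_{gh}$ if $h\sim g$, and is empty otherwise. Therefore:

> (†) Every subset of $B_h$ with $h\ne g$, and every face of $K$, meets $X_g$ in a face of $D_g$.

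We will need the following condition.

> (∗) If $h,h'$ are distinct neighbours of $g$, then $T_{gh}\cap T_{gh'}=\varnothing$ or $B_h\cap B_{h'}\subseteq X_g$.

It holds whenever $G$ has no $3$-cycles or $4$-cycles, because then the closed neighbourhoods of $h$ and $h'$ meet only in $g$.

**Lemma 5.2.** *If $D$ is $3$-expandable and* (∗) *holds, then $K$ is $3$-expandable.*

*Proof.* **Stage 1.** Treat the nodes one at a time. At $g$, make the step $[R,F\cup S_g]$ for each step $[R,F]$ of an expansion of $D_g$. The added sets meet $X_g$ in nonfaces of $D_g$. By (†) they lie in no $B_h$ with $h\ne g$, so these are valid steps. We reach
$$N=\bigcup_g2^{B_g}.$$

**Stage 2.** It suffices to pass from $N\cup2^A$ to $N\cup2^{A+v}$, for any $A\subsetneq V$ and $v\in V\setminus A$. Put $L=(\operatorname{lk}_Nv)[A]$. The sets to be added are the sets $E+v$ with $E\subseteq A$ and $E\notin L$. We show that $L$ is $2$-expandable on $A$. The steps $[R,F]$ of its expansion then give the required steps $[R+v,F+v]$.

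Let $v\in X_g$. The sets $B_h$ that contain $v$ are $B_g$ and those with $h\sim g$ and $v\in T_{gh}$. Intersect these sets with $A$, and put $P=B_g\cap A$. By (∗),
$$L=2^P\cup2^{P_1}\cup\dots\cup2^{P_s},\qquad P_i\cap P_j\subseteq P\quad(i\ne j).$$

We merge these simplices one by one. Suppose we have reached
$$2^Q\cup2^{P_i}\cup\dots\cup2^{P_s},\qquad Q=P\cup P_1\cup\dots\cup P_{i-1}.$$
For $j>i$ we have $P_j\cap(Q\cup P_i)\subseteq Q$. So the missing subsets of $Q\cup P_i$ are exactly those that meet both
$$Q\setminus P_i=\{a_1,a_2,\dots\}\quad\text{and}\quad P_i\setminus Q=\{b_1,b_2,\dots\}.$$
Group them by the largest indices $u,w$ for which they contain $a_u$ and $b_w$. The groups are the intervals
$$\big[\{a_u,b_w\},\ (Q\cap P_i)\cup\{a_1,\dots,a_u\}\cup\{b_1,\dots,b_w\}\big].$$
Passing to a subset increases neither index. So, in lexicographic order of $(u,w)$, these intervals are steps with $|R|=2$.

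After all the merges we have a single simplex. Add the remaining elements of $A$ to it by steps with $|R|=1$. ∎

**Lemma 5.3.** *Suppose that $D$ has at least two facets and that, for each $g$, every facet of $D_g$ occurs as some $T_{gh}$. Then $\gamma(K)\ge\gamma(D)+1$.*

*Proof.* Let $\tau\in K$ with $|\tau|\le\gamma(D)$. Choose $g$ and a facet $T$ of $D_g$ with $\tau\subseteq S_g\cup T$.

If $\tau$ meets $S_g$, then $|\tau\cap X_g|<\gamma(D)$. So $\tau\cap X_g$ lies in two distinct facets $T',T''$ of $D_g$. Both $S_g\cup T'$ and $S_g\cup T''$ are faces containing $\tau$. By (†) their union is not a face. So $\tau$ is not free.

Otherwise $\tau\subseteq T=T_{gh}\subseteq S_h$ for some $h$. The same argument then applies with $S_h$ and any two facets of $D_h$. ∎

### Proof of the bound on $e$ in Theorem 3

We construct $3$-expandable complexes $K_i$ for $i\ge2$. Each $K_i$ has a ground set of size $n_i$, has at most $n_i$ facets, and satisfies $\gamma(K_i)\ge i$.

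Let $K_2$ be the boundary of a triangle, so $n_2=3$. It expands in a single step.

Given $K_i$, take an $n_i$-regular graph $G$ without $3$-cycles or $4$-cycles. Apply the construction with $D=K_i$, choosing the faces $T_{gh}$ so that every facet of every $D_g$ occurs. By Lemmas 5.2 and 5.3, the result $K_{i+1}$ has the required properties, with $n_{i+1}=n_i\,|V(G)|$.

For $i=2$, use the Petersen graph, so that $n_3=30$.

For $i\ge3$, let $p\le2n_i$ be the least prime with $p\ge n_i$. Take the bipartite graph on two copies of $\{0,\dots,n_i-1\}\times\mathbb F_p$, in which $(x,y)$ in the first copy is adjacent to $(a,b)$ in the second when $y=ax+b$ in $\mathbb F_p$. This graph is $n_i$-regular. It has no $4$-cycle, because two distinct lines share at most one point.

Thus $n_{i+1}=2pn_i^2\le4n_i^3$ for $i\geq 3$, and $2n_{i+1}\le(2n_i)^3$ for all $i\ge2$. This gives
$$n_4=2\cdot31\cdot30^2=55800,\qquad n_i\le6^{3^{i-2}}.$$

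Given $n$, put $i=\lfloor\log_3\log_6n\rfloor+2$, so that $n_i\le n$. Apply Lemma 5.1 to $K_i*2^Z$ with $|Z|=n-n_i$. It gives a shellable complex $\Delta'$ of codimension $c$ with $e(\Delta')\ge i-c$. ∎

### Proof of the bound on $t$ in Theorem 3

We construct $3$-expandable complexes $L_i$ on $3^i$ elements, for $i\ge1$. The ground set of $L_i$ is a nonface and is a disjoint union of two faces. Moreover,
$$L_i^\vee\in\mathcal D_0(3^i-b)\ \Longrightarrow\ b\ge i+2.\tag{5}$$

Let $L_1$ be the boundary of a triangle. Then $L_1^\vee=\{\varnothing\}$, and (5) holds.

Given $L_i$, apply the construction with $D=L_i$ and with $G$ the triangle on $\{0,1,2\}$. For each $g$, let the two faces $T_{gh}$ partition $X_g$. Then (∗) holds, so the result $L_{i+1}$ is $3$-expandable. Its ground set $V$ is the disjoint union of the faces $S_0\cup T_{01}$ and $S_2\cup T_{21}$.

Suppose $L_{i+1}^\vee\in\mathcal D_0(3^{i+1}-b)$. Each $X_g$ contains a minimal nonface of $L_{i+1}$, so $L_{i+1}^\vee$ has at least three facets. Hence (D2) must apply, and there is a vertex $v$ with
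$$\Lambda:=\operatorname{del}_{L_{i+1}^\vee}v\in\mathcal D_0(3^{i+1}-b).$$
The element $v$ lies in some $T_{gh}\subseteq S_h$. Put $\rho=V\setminus(X_h+v)$. For $A\subseteq X_h$,
$$A\cup\rho\in\Lambda\iff(X_h\setminus A)+v\notin L_{i+1}\iff X_h\setminus A\notin D_h.$$
So $\operatorname{lk}_\Lambda\rho$ is a copy of $L_i^\vee$. By Lemma 3.1 it lies in
$$\mathcal D_0(3^{i+1}-b-|\rho|)=\mathcal D_0(3^i-(b-1)).$$
Thus $b-1\ge i+2$, which proves (5) for $i+1$.

Given $n$, put $i=\lfloor\log_3n\rfloor$ and $K=L_i*2^Z$ with $|Z|=n-3^i$. Let $\Delta$ be the shellable complex given by Lemma 5.1. By Lemma 2.2, $K^\vee\in\mathcal D_0(n-c-t(\Delta))$. The link of $Z$ in $K^\vee$ is $L_i^\vee$. So Lemma 3.1 and (5) give $c+t(\Delta)\ge i+2$. ∎

### Leray complexes

A complex is *$2$-Leray* if none of its induced subcomplexes has nonzero homology in a degree $\ge2$.

**Corollary 5.4.** *For every $i\ge2$, the complex $K_i$ is $2$-Leray and is not $(i-1)$-collapsible.*

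*Proof.* The second claim follows from $\gamma(K_i)\ge i$.

For the first, consider a step $[R,F]$ from $K$ to $K'$ with $|R|\le3$, and let $W$ be any set. The complex $K[W]\cap2^F$ is a simplex, a cone, or the boundary of the simplex on $R$. So it has no homology in degrees $\ge2$. By Mayer–Vietoris, $H_j(K[W])\to H_j(K'[W])$ is injective for $j\ge2$. An expansion of $K_i$ ends at a simplex, so $H_j(K_i[W])=0$ for $j\ge2$. ∎

## 6. Proof of Theorem 4

The skeleton is extendably shellable if $d\le2$ or $c\le2$, by the results cited in Section 1. So let $d\ge3$ and $c\ge3$. We need a shellable complex with these parameters and $e\ge1$.

**The case $3\le c\le11$.** Let $Y$ be a new set of size $c-2$, and put $\partial Y=2^Y\setminus\{Y\}$. Let $K=K_4*\partial Y$, and let $X$ be the ground set of $K_4$.

A face of a join is free exactly when both of its parts are free. So
$$\gamma(K)\ge4+(c-3)=c+1.$$

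Next we show that $K$ is $c$-expandable. Fix a shelling of $\partial Y$. Its steps $[R',F']$ have $|R'|\le c-3$. For each step $[R,F]$ of an expansion of $K_4$ in turn, make all the steps $[R\cup R',F\cup F']$ in shelling order. This leads to $2^X*\partial Y$. Finish with the step $[Y,X\cup Y]$.

The ground set of $K$ has $55798+c\le55809\le n$ elements. Join $K$ with a simplex to reach $n$ elements, and apply Lemma 5.1.

**The case $c\ge12$.** By (4), it suffices to treat $d=3$ and then take cones. Bolognini and Sentinelli [BS, Theorems 3.11, 3.12 and Section 4] construct a $3$-complex $\Delta$ on $16$ vertices with the following properties:

* it is shellable and has complete $1$-skeleton;
* some $4$-set is a nonface, and every such $4$-set contains at least two minimal nonfaces.

No step of size $4$ can be made from such a complex, so $e(\Delta)\ge1$. We check that these properties survive duplicating a vertex, an operation also used in [BS, Oh].

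Fix a vertex $v$ and a new element $y$. Let $\pi:V+y\to V$ fix $V$ and send $y$ to $v$. Put
$$\Delta'=\{A\subseteq V+y:|A|\le4,\ \pi(A)\in\Delta\}=\Delta\cup(y*\Sigma),\qquad\Sigma=(v*\operatorname{lk}_\Delta v)^{(2)}.$$
The complex $\Sigma$ is shellable, because links, cones and skeleta preserve shellability. Its shelling steps $[R,F]$ give steps $[R+y,F+y]$ from $\Delta$ to $\Delta'$. So $\Delta'$ is shellable. Its $1$-skeleton is complete, and it still has a missing $4$-set.

Let $F$ be a missing $4$-set of $\Delta'$. If $\pi$ is injective on $F$, then $\Delta'[F]\cong\Delta[\pi(F)]$, so $F$ contains two minimal nonfaces. Otherwise $F=\{v,y,a,b\}$, and both $\{v,a,b\}$ and $\{y,a,b\}$ are minimal nonfaces.

Repeated duplication gives a $3$-dimensional example on $c+4$ vertices for every $c\ge12$. ∎

## 7. What remains open

For fixed $c\ge3$, the maximum of $t(\Delta)$ over shellable complexes on $n$ elements is $\Theta(\log n)$. For $e(\Delta)$, we have only shown that the maximum lies between $\Omega(\log\log n)$ and $O(\log n)$.

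Neither $k$ nor $c$ alone bounds $e(\Delta)$, by [Oh] and Theorem 3 respectively. We do not know whether $k(c-2)$ is the right joint dependence.

The constant in Theorem 4 is not optimized. The finitely many cases of Simon's conjecture not decided here all have $d\ge3$, $3\le c\le11$ and $n<55809$.
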